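\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\bu}{\mathrm{bu}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
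\newtheorem{rmk}[lemma]{Remark}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{nota}[lemma]{Notation}
\numberwithin{equation}{section}

\title[Commutative quotients of $\MU$ of infinite height]{Commutative quotients of $\MU$ of infinite height come from the Adams splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an $\EE_\infty$-$\MU$-algebra in which some nonzero class of $\pi_*\MU$ vanishes has finite chromatic height at the prime $2$. At an odd prime the same is true for every class outside an explicit ideal coming from the Adams splitting, and for no class inside it. We then classify the Baas--Sullivan quotients of $\MU_{(p)}$ of infinite height which are $\EE_\infty$-$\MU$-algebras: exactly $2^{p-2}$ ideals occur. Such a quotient was previously ruled out for $\BP$ by Lawson and Senger.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
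\tableofcontents

\section{Introduction}

Many of the basic spectra of chromatic homotopy theory are obtained from the complex cobordism spectrum $\MU$ by killing some of the polynomial generators of its homotopy ring. Products on such quotients are well understood up to homotopy, by work of Elmendorf--Kriz--Mandell--May \cite[Chapter V]{EKMM} and Strickland \cite{Strickland}. The coherent version of the problem has remained open.

\begin{question}\label{mainQ}
Which quotients of $\MU$ are $\EE_\infty$-$\MU$-algebras?
\end{question}

There are examples of finite height, such as $\rH\ZZ$ and $\mathrm{tmf}_1(3)$ \cite{SengerLevel}. The known negative results concern particular classes. Killing a nonzero integer destroys all positive heights \cite{MNN}. Johnson and Noel \cite{JN} showed for $p\le 13$ that the $p$-typical orientation $\MU\to\BP$ does not respect power operations, and their conjecture on $p$-typical orientations has recently been proved at all primes \cite{Atyp}. Lawson \cite{Lawson} at $p=2$ and Senger \cite{Senger} at odd primes showed that there is no $\EE_\infty$-map $\MU\to\BP$ at all, and indeed that $\BP$ is not an $\EE_\infty$-ring.

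In this paper, we answer Question~\ref{mainQ} in infinite height. We start from the idea behind the calculations of \cite{JN,Lawson,Senger}: the cyclic power operation is an isogeny of formal group laws, so that it can be computed from logarithms, and the kernel of a structured orientation must be closed under it. Senger applies this to the class $[\mathbb{CP}^{p(p-1)}]$ and finds $v_3$ modulo decomposables. To treat an arbitrary class, we iterate the isogeny and differentiate. One relation in $\pi_*\MU$ then produces a linear relation for every subgroup of the $p$-torsion of a formal group. At large height, a theorem of Sylvester--Gallai type shows that these relations are too numerous to hold.

\subsection{Statement of results}
Let $F$ be the universal formal group law, and define $t_k\in\pi_{2k}\MU\otimes\QQ$ by
\begin{equation}\label{eq:tk}
\log\frac{\exp_F(z)}{z}=\sum_{k\ge1}t_k\frac{z^k}{k!}.
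\end{equation}
Then $\pi_*\MU\otimes\QQ=\QQ[t_1,t_2,\dots]$. For a set $S$ of positive integers, we put
\[
I_S=\pi_*\MU_{(p)}\cap(t_k\mid k\in S),\qquad J_p=I_{\{k\,:\,(p-1)\nmid k\}}.
\]
Note that $J_2=0$. We also put $n_0(p,m)=10(m+1)^{m+3}p^{2m}$.

A ring spectrum $R$ has \emph{infinite height} at $p$ if $K(n)\wedge R\neq0$ for infinitely many $n$. For an $\EE_\infty$-ring, Hahn \cite{Hahn} has shown that this is then true for all $n$. Our first result determines the classes that can vanish in such a ring.

\begin{thm}\label{MainThm}
Let $p$ be any prime and let $m\ge1$.
\begin{enumerate}
\item Let $R$ be an $\EE_\infty$-$\MU$-algebra. If a class $y\in\pi_{2m}\MU_{(p)}$ which is not in $J_p$ maps to zero in $\pi_*R\otimes\QQ$, then $K(n)\wedge R=0$ for all $n\ge n_0(p,m)$.
\item There is an $\EE_\infty$-$\MU_{(p)}$-algebra of infinite height in which all of $J_p$ maps to zero.
\end{enumerate}
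\end{thm}

No evenness, connectivity or finiteness is assumed of $R$. The following consequence is immediate.

\begin{cor}
Let $R$ be an $\EE_\infty$-$\MU$-algebra of infinite height at $p$. Then the classes $t_{p-1},t_{2(p-1)},\dots$ are algebraically independent in $\pi_*R\otimes\QQ$. In particular, the rank of $\pi_{2i(p-1)}R$ is at least the number of partitions of $i$. If $p=2$, then $\pi_*\MU\to\pi_*R$ is injective.
\end{cor}

Our second result is the classification of quotients. Call $S$ an \emph{Adams set} if it consists of the positive integers in some collection of nonzero residue classes modulo $p-1$. There are $2^{p-2}$ Adams sets, counting the empty one.

\begin{thm}\label{QuotThm}
Let $I\subset\pi_*\MU_{(p)}$ be an ideal generated by part of a system of homogeneous polynomial generators. There is an $\EE_\infty$-$\MU_{(p)}$-algebra $R$ of infinite height with $\pi_*R\cong\pi_*\MU_{(p)}/I$ as a $\pi_*\MU$-algebra if and only if $I=I_S$ for an Adams set $S$.
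\end{thm}

We will prove Theorems~\ref{MainThm} and~\ref{QuotThm} in Section~\ref{sec:quot}. Both rest on the following statement about Lubin--Tate theories.

\begin{thm}\label{LTThm}
Let $E$ be the Lubin--Tate theory of a formal group of height $n\ge n_0(p,m)$ over an algebraically closed field of characteristic $p$, and let $\MU\to E$ be a map of $\HH_\infty$-rings. Then the nonzero elements among $t_1,\dots,t_m\in\pi_*E\otimes\QQ$ are algebraically independent over $\QQ$. Moreover, $t_k\neq0$ whenever $(p-1)\mid k$.
\end{thm}

We will prove Theorem~\ref{LTThm} at the end of Section~\ref{sec:indep}. Some lower bound on $n$ is necessary, since under the Todd orientation every $t_k$ is a rational multiple of a power of the Bott class.

\subsection{Outline of the paper}
In Section~\ref{sec:power}, we express the iterated power operations on $t_k$ as sums over lines in an $\FF_p$-vector space. In Section~\ref{sec:SG}, we prove the Sylvester--Gallai theorem that we need. In Section~\ref{sec:indep}, we combine these with a valuation on Drinfeld's ring of level structures to obtain Theorem~\ref{LTThm}. In Section~\ref{sec:quot}, we return to quotients of $\MU$.

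\subsection{Questions}
We do not classify the quotients of finite height. We also make no claim that $n_0(p,m)$ is sharp: for the kernel of the $p$-typical orientation, \cite{Senger} and \cite{Atyp} give far smaller bounds.

\begin{question}
Does Theorem~\ref{LTThm} hold with a bound on $n$ which is linear in $m$?
\end{question}

Our argument uses the $\EE_\infty$-orientation in an essential way, whereas the main theorems of \cite{Lawson,Senger} do not assume one.

\begin{question}
Let $R$ be a connective $\EE_\infty$-ring of infinite height whose homotopy is even and torsion-free. Must $\pi_*R\otimes\QQ$ grow at least as fast as a polynomial ring on generators of degrees $2i(p-1)$, $i \geq 1$?
\end{question}

\subsection{Conventions}
We fix a prime $p$, which may be $2$. We write $v_i\in\pi_*\MU$ for the coefficient of $x^{p^i}$ in $[p]_F(x)$. Thus $v_0=p$, and for $i\ge1$ the class $v_i$ is a polynomial generator of $\pi_*\MU_{(p)}$. Elements of $\pi_*\MU\otimes\QQ$ keep their names in any $\MU$-algebra. Exponent vectors and values of valuations are ordered lexicographically.

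We pass from general $\EE_\infty$-rings to Lubin--Tate theories by a theorem of Burklund, Schlank and Yuan.

\begin{thm}[\cite{BSY}]\label{BSY}
If $R$ is an $\EE_\infty$-ring with $K(n)\wedge R\ne0$, where $n\geq 1$, then there is an $\EE_\infty$-map from $R$ to a Lubin--Tate theory of height $n$ with algebraically closed residue field.
\end{thm}

\subsection{The classes $t_k$ in homology}\label{sec:newton}
Under the Hurewicz map, $\exp_F(z)$ becomes $\sum_i b_iz^{i+1}$, where $\rH_*(\MU;\ZZ)=\ZZ[b_1,b_2,\dots]$ and $b_0=1$. Hence $t_k=(-1)^{k-1}(k-1)!\,N_k$, where $N_k$ is the $k$th Newton polynomial in the $b_i$. Modulo $p$ we have $N_{pk}=N_k^p$, and $N_k$ is a polynomial generator if $p\nmid k$. The Dyer--Lashof operations are given by Kochman's formula \cite[Theorem 5]{Kochman}:
\begin{equation}\label{eq:kochman}
Q^rN_k=\pm\binom{r-1}{k-1}N_{k+r(p-1)}.
\end{equation}
At $p=2$ the operation on the left is usually written $Q^{2r}$.

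\section{Power operations on the classes $t_k$}\label{sec:power}

\subsection{Statement of results}
We fix a Lubin--Tate theory $E$ of height $n\ge2$ with algebraically closed residue field, together with an $\HH_\infty$-map $\MU\to E$. We choose a unit in $\pi_2E$ and set it equal to $1$. Then $F$ becomes a formal group law over $E_0=\pi_0E$, and $t_k\in E_0[1/p]$. The ring $E_0$ is complete and regular, with maximal ideal $\fm=(v_0,\dots,v_{n-1})$.

\begin{nota}
Let $K_0=\Frac E_0$ and let $K$ be an algebraic closure of $K_0$. The finite $E_0$-subalgebras of $K$ are complete local domains, so power series over one of them can be evaluated on its maximal ideal. Let $V\subset K$ be the set of roots of the Weierstrass polynomial of $[p]_F(x)$. Under $+_F$, it is an $\FF_p$-vector space of dimension $n$. We put $\cO=E_0[V]$, and we write $\lambda,\mu$ for lines in $V$.
\end{nota}

\begin{fact}[{Drinfeld \cite[\S4]{Drinfeld}}]\label{Drinfeld}
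The ring $\cO$ is regular local, and every basis of $V$ is a regular system of parameters. The homomorphism $\Gal(K/K_0)\to\GL(V)$ is surjective.
\end{fact}

\begin{nota}
Let $\partial=\log_F'(x)^{-1}\,d/dx$ be the invariant derivation of $F$, and put
\[
\sigma_k(x)=\partial^{k-1}(\partial x/x)\in E_0((x)).
\]
Its leading term is $(-1)^{k-1}(k-1)!\,x^{-k}$. For a line $\lambda$ and a subspace $U$ of $V$, we put
\[
s_k(\lambda)=\sum_{0\ne c\in\lambda}\sigma_k(c),\qquad t_k(U)=t_k+\sum_{\lambda\subset U}s_k(\lambda).
\]
\end{nota}

Our goal in this section is to identify the elements $t_k(U)$ with iterated power operations. The description of power operations by isogenies and norms goes back to Quillen \cite{Quillen} and Ando \cite{Ando}; see also \cite{AHS}.

\begin{thm}\label{POpThm}
For every subspace $U\subset V$ there are a field automorphism $\gamma_U$ of $K$ and an element $\chi_U\in K^\times$ such that
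\begin{equation}\label{eq:sum}
t_k(U)=\chi_U^k\,\gamma_U(t_k)\qquad\text{for all }k\ge1.
\end{equation}
For a line $\lambda$ spanned by $c$, they have the following further properties.
\begin{enumerate}
\item $\gamma_\lambda$ restricts to a local homomorphism $E_0\to\cO$, and $\gamma_\lambda(a)\equiv a^p$ modulo $c$ for $a\in E_0$.
\item There is a homomorphism $g_\lambda:F\to\gamma_\lambda F$ over $\cO$ whose coefficient of $x^p$ is a unit, and $\chi_\lambda=g_\lambda'(0)$ is a unit multiple of $c^{p-1}$.
\item There is a linear map $\iota:V\to V$ with kernel $\lambda$ such that, for every plane $U\supset\lambda$ and every $k$,
\[
\sum_{\mu\subset U,\ \mu\ne\lambda}s_k(\mu)=\chi_\lambda^k\,\gamma_\lambda\bigl(s_k(\iota U)\bigr).
\]
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{POpThm}}
Write $\langle p\rangle(\alpha)=[p]_F(\alpha)/\alpha$. By \cite[Theorem 3.13]{JN}, the $C_p$-power operation of $\MU$ extends compatibly to the even cohomology groups of $E$. We use the following standard properties of it; see \cite[Appendix A]{Lawson} and \cite[\S2.2]{Senger}.

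\begin{fact}
The power operation induces a ring homomorphism
\[
\Psi:E^*\to E^*[[\alpha]]/\langle p\rangle(\alpha)
\]
with $\Psi(a)\equiv a^p$ modulo $\alpha$. The series $\prod_{i=0}^{p-1}(x+_F[i]_F(\alpha))$ is a homomorphism from $F$ to $\Psi F$.
\end{fact}

The map $\Psi$ sends our chosen periodicity element to a unit, and this rescales the target formal group law. So after substituting a nonzero $c\in V$ for $\alpha$, we obtain a local homomorphism $\theta:E_0\to E_0[c]$ with $\theta(a)\equiv a^p$ modulo $c$, a unit $\varepsilon \in E_0[c]$, and a homomorphism
\[
g(x)=\varepsilon\prod_{i=0}^{p-1}(x+_F[i]_F(c)):F\longrightarrow\theta F.
\]

\begin{lemma}
The map $\theta$ is finite and injective.
\end{lemma}

\begin{proof}
Let $\fq$ be a prime of $E_0[c]$ containing $\theta(\fm)$. Over its residue field, $\theta F$ has height $n$ and $g$ is a nonzero homomorphism. Therefore $F$ has height $n$ there too. So $\fq$ contains $\fm$, and is maximal. On the perfect residue field, $\theta$ induces the Frobenius, so $\theta$ is finite by the complete form of Nakayama's lemma. Its source and target are domains of the same dimension, so it is injective.
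\end{proof}

It follows that $\theta$ extends to an automorphism $\gamma_\lambda$ of $K$, where $\lambda$ is spanned by $c$. We put $g_\lambda=g$ and $\chi_\lambda=g'(0)$, and then (1) and (2) hold. The automorphism $\gamma_\lambda$ maps each finite $E_0$-subalgebra of $K$ to another one by a local homomorphism, so it commutes with the evaluation of power series. The same is true of composites of such automorphisms. In particular, such a composite $\gamma$ maps $V$ isomorphically onto the $p$-torsion of $\gamma F$.

\begin{lemma}\label{iterate}
For every subspace $U\subset V$, there are a composite $\gamma_U$ of automorphisms of the form $\gamma_\lambda$ and a unit $\varepsilon_U$ such that
\[
g_U(x)=\varepsilon_U\prod_{c\in U}(x+_Fc)
\]
is a homomorphism from $F$ to $\gamma_UF$.
\end{lemma}

\begin{proof}
We induct on $\dim U$. Let $U'$ be a hyperplane in $U$. Then $\lambda'=\gamma_{U'}^{-1}g_{U'}(U)$ is a line in $V$. Put
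\begin{equation}\label{eq:compose}
\gamma_U=\gamma_{U'}\gamma_{\lambda'},\qquad g_U=\gamma_{U'}(g_{\lambda'})\circ g_{U'}.
\end{equation}
Up to a unit, $g_U(x)$ is the product of the series $g_{U'}(x+_Fc)$, where $c$ runs over coset representatives for $U/U'$. So it has the stated form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{POpThm}]
Let $\chi_U=g_U'(0)$. Since $g_U$ is a homomorphism,
\[
\exp_{\gamma_UF}(\chi_Uz)=g_U(\exp_Fz)=\varepsilon_U\exp_F(z)\prod_{0\ne c\in U}(\exp_F(z)+_Fc).
\]
As $\partial$ is invariant, Taylor's formula gives
\[
\log\frac{\exp_F(z)+_Fc}{c}=\sum_{k\ge1}\sigma_k(c)\frac{z^k}{k!}.
\]
Dividing the first equation by $\chi_Uz$ and taking logarithms, we obtain \eqref{eq:sum}.

For (3), let $\iota=\gamma_\lambda^{-1}g_\lambda$ and apply \eqref{eq:compose} with $U'=\lambda$. For this choice of $\gamma_U$ we have $\chi_U=\chi_\lambda\gamma_\lambda(\chi_{\iota U})$, so \eqref{eq:sum} gives $t_k(U)=\chi_\lambda^k\gamma_\lambda(t_k(\iota U))$. Subtracting $t_k(\lambda)=\chi_\lambda^k\gamma_\lambda(t_k)$ gives (3).
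\end{proof}

\section{A Sylvester--Gallai theorem}\label{sec:SG}

In this section, we show that in characteristic zero a family of subspaces indexed by the lines of $V$ cannot have a relation on every $m$-dimensional subspace of $V$, once a subspace of bounded dimension has been divided out. Rank bounds of this kind are due to Barak--Dvir--Wigderson--Yehudayoff \cite{BDWY} for vectors and to Dvir--Hu \cite{DvirHu} for subspaces. The method, which is to choose an inner product adapted to the family, is that of Barthe \cite{Barthe} and Forster \cite{Forster}. We include a proof of the version that we need.

\begin{thm}\label{SG}
Let $K$ be an algebraically closed field of characteristic zero, let $V$ be an $\FF_p$-vector space of finite dimension $n>m$, and let $W$ be a finite-dimensional $K$-vector space. Suppose given, for each line $\lambda\subset V$, a subspace $W_\lambda\subset W$ of dimension at most $m$. Then there are a subspace $B\subset W$ with $\dim B\le4m^2p^{2m}$ and a subspace $U\subset V$ with $\dim U=m$ such that the images of the $W_\lambda$, $\lambda\subset U$, in $W/B$ are linearly independent.

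Moreover, $B$ can be chosen to be stable under every semilinear automorphism of $W$ which permutes the indexed family $(W_\lambda)$.
\end{thm}

We first prove a lemma. We write $\avg_\lambda$ for the average over all lines.

\begin{lemma}\label{metric}
Suppose that $K=\CC$, that $\kappa>0$, and that
\begin{equation}\label{eq:stable}
\avg_\lambda\dim(W_\lambda\cap B)\le\kappa\dim B\qquad\text{for every subspace }B\subset W.
\end{equation}
Then $W$ has a Hermitian inner product for which the orthogonal projections $P_\lambda$ onto the $W_\lambda$ satisfy $\avg_\lambda P_\lambda\le2\kappa\cdot\mathrm{id}$.
\end{lemma}

\begin{proof}
Fix an inner product $h_0$ and let $d=\dim W$. On the set of inner products $h\le h_0$, consider the function
\[
G(h)=\avg_\lambda\log\det(h|_{W_\lambda})-2\kappa\log\det h,
\]
where determinants are taken in $h_0$-orthonormal bases. We claim that $G$ attains its infimum.

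Let $h_\nu$ be a minimizing sequence. Diagonalize $h_\nu$ in an $h_0$-orthonormal basis, with eigenvalues $\exp(-a^\nu_j)$ where $a_1^\nu\ge\dots\ge a_d^\nu\ge a_{d+1}^\nu=0$. After passing to a subsequence, these bases converge to a basis $e_1,\dots,e_d$. Let $B_j$ be the span of $e_1,\dots,e_j$, and let $T_\lambda$ be the set of $j$ for which $W_\lambda\cap B_j\neq W_\lambda\cap B_{j-1}$.

The Pl\"ucker coordinate of $W_\lambda$ indexed by $T_\lambda$ is nonzero in the limiting basis, and hence is bounded away from zero for large $\nu$. By the Cauchy--Binet formula,
\[
\log\det(h_\nu|_{W_\lambda})\ge-\sum_{j\in T_\lambda}a_j^\nu-C
\]
for a constant $C$. By \eqref{eq:stable},
\[
\avg_\lambda\sum_{j\in T_\lambda}a^\nu_j=\sum_j(a^\nu_j-a^\nu_{j+1})\avg_\lambda\dim(W_\lambda\cap B_j)\le\kappa\sum_ja^\nu_j.
\]
So $G(h_\nu)\ge\kappa\sum_ja_j^\nu-C$. The $a_j^\nu$ are therefore bounded, and a subsequence of $h_\nu$ converges to a minimizer $h$.

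We now use the inner product $h$. For a unit vector $e$ and $0\le\tau<1$, the form $h_\tau=h-\tau|\langle-,e\rangle|^2$ is an inner product with $h_\tau\le h_0$. Hence
\[
0\le G(h_\tau)-G(h)=\avg_\lambda\log(1-\tau|P_\lambda e|^2)-2\kappa\log(1-\tau).
\]
Differentiating at $\tau=0$ gives $\avg_\lambda|P_\lambda e|^2\le2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SG}]
Put $\kappa=1/(4mp^{2m})$ and
\[
\delta(B)=\avg_\lambda\dim(W_\lambda\cap B)-\kappa\dim B.
\]
We have $\delta(B+B')+\delta(B\cap B')\ge\delta(B)+\delta(B')$. So among the subspaces maximizing $\delta$ there is a largest one, which we call $B$. It has the required invariance. Since $\delta(B)\ge\delta(0)=0$, we have $\dim B\le m/\kappa=4m^2p^{2m}$.

By maximality, the images of the $W_\lambda$ in $W/B$ satisfy \eqref{eq:stable}. So it is enough to prove that \eqref{eq:stable} implies the existence of a $U$ for which the $W_\lambda$, $\lambda\subset U$, are independent. For fixed dimensions this implication is a first-order statement about $K$. By the Lefschetz principle, we may assume that $K=\CC$.

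Choose the inner product of Lemma~\ref{metric}. Then
\[
\avg_{\lambda,\mu}\tr(P_\lambda P_\mu)=\tr\bigl((\avg_\lambda P_\lambda)^2\bigr)\le2\kappa m.
\]
The terms are nonnegative, so their average over pairs of distinct lines is at most $4\kappa m=p^{-2m}$. A subspace $U$ of dimension $m$ contains fewer than $p^m$ lines, and all pairs of distinct lines are equally likely to lie in a random such $U$. So for some $U$,
\[
\sum_{\lambda\ne\mu\subset U}\tr(P_\lambda P_\mu)<1.
\]
Take the union of orthonormal bases of the $W_\lambda$, $\lambda\subset U$. Its Gram matrix differs from the identity by a matrix of Hilbert--Schmidt norm less than $1$, and so is invertible.
\end{proof}

\section{Algebraic independence in Lubin--Tate theory}\label{sec:indep}

In this section, we prove Theorem~\ref{LTThm}. We keep the notation of Section~\ref{sec:power}. The plan is to show that a relation among the $t_k$ bounds the transcendence degree of the elements $s_k(\lambda)$ for a single $k$, and that this transcendence degree is in fact large. We begin with the second point.

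\subsection{A valuation}
Let $c_1,\dots,c_n$ be a basis of $V$. Let $\lambda_j$ be the line spanned by $c_j$, and let $\fq_i=(c_1,\dots,c_i)\subset\cO$, with $\fq_0=0$. By Fact~\ref{Drinfeld}, there is a valuation
\[
w=(w_1,\dots,w_n):(\Frac\cO)^\times\to\ZZ^n
\]
defined as follows. Take the order of vanishing along $c_1$, divide by that power of $c_1$, reduce modulo $c_1$, and repeat with $c_2,\dots,c_n$. Then $w(c_j)$ is the $j$th standard basis vector $\mathbf e_j$. If $a\in\cO\setminus\fq_i$, then $w(a)$ depends only on $a$ modulo $\fq_i$, and its first $i$ coordinates vanish. If in addition $a\in\fq_{i+1}$, then $w_{i+1}(a)>0$.

\begin{lemma}\label{vallemma}
\leavevmode
\begin{enumerate}
\item Let $\gamma$ be the identity or one of the $\gamma_\lambda$. Then $\gamma(v_i)\in\fq_{i+1}\setminus\fq_i$ for $0\le i<n$. Consequently, the value $w(\gamma(v^a))$ of a monomial $v^a=v_0^{a_0}\cdots v_{n-1}^{a_{n-1}}$ is a strictly increasing function of $a$.
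\item We have $w_1(p)=w_1(\chi_{\lambda_1})=p-1$, and $w_1(\gamma_{\lambda_1}f)=w_1(f)$ for all $f\in K_0^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $[p]_F(x)$ is a unit multiple of $\prod_{c\in V}(x-c)$, and exactly $p^i$ elements of $V$ lie in $\fq_i$. So $w_1(p)=p-1$, and for $i\ge1$ the law $F$ has height exactly $i$ over $\Frac(\cO/\fq_i)$. The same is true of $\gamma_\lambda F$, because $g_\lambda$ is a nonzero homomorphism over this field. This proves (1).

The prime $\fq_1$ lies over $pE_0$. If $f\in E_0$ is not divisible by $p$, then $f$ and $\gamma_{\lambda_1}(f)\equiv f^p$ are both nonzero modulo $c_1$. Since $\gamma_{\lambda_1}(p)=p$, part (2) follows from Theorem~\ref{POpThm}(2).
\end{proof}

\begin{prop}\label{lower}
If $(p-1)\mid k$, then $t_k\ne0$. If $t_k\neq0$ and $V'\subset V$ is a subspace of dimension $d$, then the field generated by the $s_k(\lambda)$, $\lambda\subset V'$, has transcendence degree at least $d-2$ over $\QQ$.
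\end{prop}

\begin{proof}
Choose the basis so that $c_1,\dots,c_d$ span $V'$. If $w(p),w(y_1),\dots,w(y_r)$ are linearly independent, then $y_1,\dots,y_r$ are algebraically independent over $\QQ$, because distinct monomials with nonzero rational coefficients have distinct values. We use this in two cases.

\emph{Case 1: $(p-1)\mid k$.} Modulo $p$, we have $\partial^p=h\partial$, where $h\in E_0$ lifts the Hasse invariant. It is nonzero modulo $p$, since $F$ has height one at the generic point of $E_0/p$. Hence $\sigma_{i+p-1}\equiv h\sigma_i$ modulo $p$ for $i\ge2$. It follows that $\sigma_k\equiv h^e\sigma_l$ for some $e\ge0$, where $l=p-1$ if $p$ is odd and $l=\min(k,2)$ if $p=2$.

The series $\sum_{i=1}^{p-1}\sigma_l([i]_F(x))$ has leading term $\pm(l-1)!\sum_ii^{-l}\,x^{-l}$, and this coefficient is a unit. Therefore
\[
s_k(\lambda_j)\in h^ec_j^{-l}\,\cO^\times+p\,\cO[c_j^{-1}].
\]
For $j\ge2$ we have $w_1(c_j)=w_1(h)=0<w_1(p)$, and so
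\[
w(s_k(\lambda_j))=e\,w(h)-l\,\mathbf e_j.
\]
In particular $s_k(\lambda_2)\ne0$, so $t_k\ne0$ by \eqref{eq:sum}. The ratios $s_k(\lambda_j)/s_k(\lambda_2)$ for $3\le j\le d$ have values $l(\mathbf e_2-\mathbf e_j)$, and so are algebraically independent.

\emph{Case 2: $(p-1)\nmid k$ and $t_k\ne0$.} Fix $2\le j\le d$, and write $\gamma,\chi,g$ for $\gamma_{\lambda_j},\chi_{\lambda_j},g_{\lambda_j}$. Note that $w(\chi)=(p-1)\mathbf e_j$.

If $i<j$, then $\chi\notin\fq_i$. Comparing leading terms in $g\circ[p]_F=[p]_{\gamma F}\circ g$ modulo $\fq_i$, we find that $\chi v_i\equiv\chi^{p^i}\gamma(v_i)$. Thus
\[
w(\gamma v_i)-w(v_i)=-(p^i-1)(p-1)\mathbf e_j.
\]
If $i\ge j$, then the first $j$ coordinates of $w(v_i)$ and of $w(\gamma v_i)$ vanish by Lemma~\ref{vallemma}(1).

Choose a power of $p$ whose product $f$ with $t_k$ lies in $E_0$. Like any nonzero element of $E_0$, it is a finite sum of distinct monomials in $v_0,\dots,v_{n-1}$ with unit coefficients. Let $a$ be the least exponent that occurs. By Lemma~\ref{vallemma}(1), $w(f)=w(v^a)$ and $w(\gamma f)=w(\gamma v^a)$. Now put
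\[
y_j=1+\frac{s_k(\lambda_j)}{t_k}=\frac{\chi^k\gamma(f)}{f}.
\]
The first $j-1$ coordinates of $w(y_j)$ vanish, and
\[
w_j(y_j)=(p-1)\Bigl(k-\sum_{i<j}a_i(p^i-1)\Bigr).
\]
This is nonzero, because $k\not\equiv0$ modulo $p-1$. So $y_2,\dots,y_d$ are algebraically independent. They lie in the field generated by $t_k$ and the $s_k(\lambda_j)$, which gives the claim.
\end{proof}

\subsection{Differentiating a relation}
From now on, $n\ge n_0(p,m)$. Let $\Omega=\Omega_{K/\QQ}$ be the space of K\"ahler differentials. Every automorphism of $K$ acts semilinearly on $\Omega$. For a line $\lambda$, define
\[
\phi_\lambda:K^m\to\Omega,\qquad\phi_\lambda(\xi)=\sum_{k=1}^m\xi_k\,ds_k(\lambda).
\]
For $\tau\in\Gal(K/K_0)$ we have $\tau(\phi_\lambda(\xi))=\phi_{\tau\lambda}(\tau\xi)$.

\begin{defin}
A vector $\xi\in K^m$ is \emph{$r$-small} if there is a subspace $V'\subset V$ of codimension at most $r$ such that the forms $\phi_\lambda(\xi)$, $\lambda\subset V'$, span a space of dimension at most $r$. We let $A_r\subset K^m$ be the span of the $r$-small vectors. It is stable under $\Gal(K/K_0)$.
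\end{defin}

We give the variable $X_k$ weight $k$, and we put $r_0=5m^2p^{2m}$.

\begin{prop}\label{gradient}
Let $\Phi\in\QQ[X_1,\dots,X_m]$ be weighted homogeneous, and suppose that $\Phi(t_1,\dots,t_m)=0$. Then there is a subspace $U\subset V$ such that the vector
\[
\xi=\nabla\Phi\bigl(t_1(U),\dots,t_m(U)\bigr)
\]
is $r_0$-small.
\end{prop}

\begin{proof}
Let $W$ be the span of all the forms $dt_k$ and $ds_k(\lambda)$ with $k\le m$, divided by the span of the $dt_k$. Let $W_\lambda\subset W$ be the image of $\phi_\lambda$. Theorem~\ref{SG} provides a Galois-stable $B\subset W$ and an $m$-dimensional $U\subset V$. The preimage $\widetilde B\subset\Omega$ of $B$ has dimension at most $4m^2p^{2m}+m\le r_0$.

By \eqref{eq:sum} and homogeneity, $\Phi(t_1(U),\dots,t_m(U))=0$. Differentiating, we obtain
\[
\sum_{\lambda\subset U}\phi_\lambda(\xi)=-\sum_k\xi_k\,dt_k.
\]
The $W_\lambda$ with $\lambda\subset U$ are independent modulo $B$, so $\phi_\lambda(\xi)\in\widetilde B$ for every $\lambda\subset U$.

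It remains to extend this to all lines. For $U'\subset V$, let
\[
M(U')=\bigcap_{\lambda\subset U'}\phi_\lambda^{-1}(\widetilde B)\subset K^m.
\]
By Fact~\ref{Drinfeld}, $\dim M(U')$ depends only on $\dim U'$. If it takes the same value in two consecutive dimensions $i$ and $i+1$, then for $\dim U'=i$ we have $M(U')=M(U'+\lambda)$ for every $\lambda$, so that $M(U')=M(V)$. As $\dim M(0)=m$, the dimension can drop at most $m$ times. Hence $M(U)=M(V)$, and $\phi_\lambda(\xi)\in\widetilde B$ for all $\lambda\subset V$.
\end{proof}

\subsection{Separating the weights}
A second use of the power operation lets us pass from $\xi$ to its individual coordinates.

\begin{prop}\label{weights}
There is an $r$ with $r_0\le r\le(m+1)^mr_0$ such that $A_r$ is spanned by standard basis vectors of $K^m$, and all of its elements are $mr$-small.
\end{prop}

\begin{proof}
Put $r_{i+1}=mr_i+1$. The spaces $A_{r_i}\subset K^m$ increase with $i$, so $A_{r_i}=A_{r_{i+1}}$ for some $i\le m$. Let $r=r_i$ and $A=A_r$. Then $r\le(m+1)^mr_0$, and so
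\begin{equation}\label{eq:n}
n>2mr+2.
\end{equation}
Choose a basis of $A$ consisting of $r$-small vectors. Intersecting the corresponding subspaces of $V$, we find $V'\subset V$ of codimension at most $mr$ and $B\subset\Omega$ of dimension at most $mr$ such that $\phi_\lambda(A)\subset B$ for all $\lambda\subset V'$. In particular, every element of $A$ is $mr$-small.

Choose a basis $c_1,\dots,c_n$ of $V$ with $c_1\in V'$, and let $\gamma,\chi,\iota$ be attached to the line $\lambda_1$ by Theorem~\ref{POpThm}. Define a semilinear bijection of $K^m$ by
\[
\Theta(\xi)_k=\gamma^{-1}(\chi^k\xi_k).
\]
Let $\xi\in A$, and let $U$ be a plane with $\lambda_1\subset U\subset V'$. Differentiating the identity of Theorem~\ref{POpThm}(3), we get
\[
\gamma\bigl(\phi_{\iota U}(\Theta\xi)\bigr)\equiv\sum_{\mu\subset U,\ \mu\neq\lambda_1}\phi_\mu(\xi)\equiv0\pmod{B+K\,d\chi}.
\]
The lines $\iota U$ are all the lines of $\iota V'$, which has codimension at most $mr+1$. So $\Theta\xi$ is $(mr+1)$-small, and lies in $A_{r_{i+1}}=A$. By comparing dimensions, $\Theta A=A$.

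Consider the reduced row echelon basis of $A$. It is unique and $A$ is Galois-stable, so its entries lie in $K_0$. The map $\Theta^{-1}$ preserves both $A$ and the supports of vectors, so it sends each row to a multiple of itself. If a row has its pivot in column $j$ and a nonzero entry $f$ in column $k$, this says that
\[
\gamma(f)=\chi^{k-j}f.
\]
Applying $w_1$ and Lemma~\ref{vallemma}(2), we conclude that $k=j$. So each row is a standard basis vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LTThm}]
The last assertion is part of Proposition~\ref{lower}. Suppose that the nonzero elements among $t_1,\dots,t_m$ satisfy a nonzero polynomial relation in the graded ring $\pi_*E\otimes\QQ$. Then they satisfy a weighted homogeneous one, and we choose such a relation $\Phi$ of least weight. There is a $k$ with $t_k\ne0$ for which $\partial\Phi/\partial X_k$ is a nonzero polynomial. By minimality, it does not vanish at $(t_1,\dots,t_m)$.

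Let $\xi$ be the vector given by Proposition~\ref{gradient}. By \eqref{eq:sum}, $\xi_k\neq0$. Let $r$ be as in Proposition~\ref{weights}. Since $\xi\in A_r$, the $k$th standard basis vector lies in $A_r$ and is $mr$-small. So there is a subspace $V'$ of dimension at least $n-mr$ such that the forms $ds_k(\lambda)$, $\lambda\subset V'$, span a space of dimension at most $mr$.

In characteristic zero, algebraically independent elements have linearly independent differentials. Proposition~\ref{lower} therefore gives $n-mr-2\le mr$, which contradicts \eqref{eq:n}.
\end{proof}

\section{Quotients of $\MU$}\label{sec:quot}

In this section, we construct the quotients attached to Adams sets and deduce Theorems~\ref{MainThm} and~\ref{QuotThm}.

\subsection{The Adams splitting}
We first record a way to produce maps to Lubin--Tate theories which do not kill a given class.

\begin{lemma}\label{points}
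Let $R$ be an $\EE_\infty$-$\MU$-algebra such that $\pi_*R$ is a polynomial ring over $\ZZ_{(p)}$ on homogeneous generators which include $v_1,v_2,\dots$. Let $y\in\pi_*R$ be nonzero and homogeneous. For all sufficiently large $n$, there is an $\EE_\infty$-map from $R$ to a Lubin--Tate theory of height $n$, with algebraically closed residue field, under which the image of $y$ is nonzero. In particular, $R$ has infinite height.
\end{lemma}

\begin{proof}
Write $y$ as a finite sum $\sum_av^ay_a$ over distinct monomials in $v_0,v_1,\dots$, where each $y_a$ is a homogeneous polynomial in the remaining generators which is nonzero modulo $p$. Let $a$ be the least exponent that occurs, and let $n\geq2$ exceed the index of every $v_i$ that occurs.

The $\EE_\infty$-ring $R'=R[y_a^{-1}]$ is Landweber exact, and $v_n^{-1}\pi_*R'/(v_0,\dots,v_{n-1})\ne0$. So $K(n)\wedge R'\ne0$, and Theorem~\ref{BSY} gives a map $R'\to E$. In $E_0$ the element $y_a$ is a unit. By Lemma~\ref{vallemma}(1), the term $v^ay_a$ has smaller valuation than every other term. Hence $y$ is nonzero in $E_0$.
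\end{proof}

The following construction is well known. It uses the stable Adams conjecture \cite{Friedlander,BK}, in this form: if $q$ is prime to $p$, then the $J$-homomorphism $J:\bu_{(p)}\to\mathrm{bgl}_1(\mathbb S_{(p)})$ satisfies $J\circ\psi^q\simeq J$ as a map of spectra. Here $\bu$ is the connective spectrum with zeroth space $\mathrm{BU}$.

\begin{prop}\label{exist}
Let $S$ be an Adams set. Then $I_S$ is generated by part of a system of polynomial generators, and there is an $\EE_\infty$-$\MU_{(p)}$-algebra of infinite height with homotopy ring $\pi_*\MU_{(p)}/I_S$.
\end{prop}

\begin{proof}
If $S$ is empty, take $\MU_{(p)}$ and apply Lemma~\ref{points}. Otherwise $p$ is odd. The Adams splitting gives $\bu_{(p)}\simeq X\vee Y$, where $Y$ carries the groups $\pi_{2k}$ with $k\in S$ and $X$ carries the others.

Let $q$ be a primitive root modulo $p$. The operation $\psi^q-1$ preserves $Y$ and acts on $\pi_{2k}Y$ by the unit $q^k-1$. So it is a self-equivalence of $Y$, and $J$ is null on $Y$. Thus $J$ factors through the projection onto $X$. Let $R$ be the Thom spectrum of $J|_X$. The inclusion and the projection give $\EE_\infty$-maps $R\to\MU_{(p)}\to R$ whose composite is an equivalence.

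Let $\epsilon$ be the resulting idempotent on $\pi_*\MU_{(p)}$, so that $\pi_*R$ is its image. Under the rational Thom isomorphism, $t_k$ is primitive in the homology of $\mathrm{BU}$. So $\epsilon(t_k)=0$ for $k\in S$, and $\epsilon(t_k)=t_k$ otherwise. Hence the kernel of $\epsilon$ is $I_S$.

Given polynomial generators $x_k$ of degree $2k$, replace $x_k$ by $x_k-\epsilon(x_k)$ for $k\in S$ and by $\epsilon(x_k)$ for $k\notin S$. This does not change them modulo decomposables, and those of the first kind generate $I_S$. Since $S$ contains no integer $p^i-1$, Lemma~\ref{points} applies to $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Part (2) is the case of Proposition~\ref{exist} in which $S$ is the largest Adams set.

For (1), suppose that $K(n)\wedge R\ne0$ for some $n\ge n_0(p,m)$. Theorem~\ref{BSY} gives $\EE_\infty$-maps $\MU\to R\to E$. The class $y$ is a polynomial in $t_1,\dots,t_m$ which vanishes in $\pi_*E\otimes\QQ$. By Theorem~\ref{LTThm}, it lies in the ideal generated by those $t_k$ which vanish there, and for these $(p-1)\nmid k$. So $y\in J_p$.
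\end{proof}

\subsection{Vanishing along a residue class}
For the classification we need one more property of the $t_k$. It comes from $p$-adic interpolation at height one, as in the work of Ando, Hopkins and Rezk \cite{AHR}.

\begin{lemma}\label{iwasawa}
Let $\MU\to E$ be as in Section~\ref{sec:power}, and let $j\not\equiv0$ modulo $p-1$. If $t_k=0$ for infinitely many $k\equiv j$ modulo $p-1$, then $t_k=0$ for all $k\equiv j$ with $k\ge2$.
\end{lemma}

\begin{proof}
The law $F$ is a formal $\ZZ_p$-module. Let $\zeta$ run over the $(p-1)$st roots of unity in $\ZZ_p$, and put
\[
\beta(x)=\sigma_1(x)-\frac1{p-1}\sum_\zeta\zeta\,\sigma_1([\zeta]_F(x)).
\]
The poles cancel, so $\beta\in E_0[[x]]$. By \eqref{eq:tk},
\[
\beta(\exp_Fz)=\sum_{(p-1)\nmid k}t_k\frac{z^{k-1}}{(k-1)!}.
\]
Let $k\equiv j$. Then $(\partial^{k-1}\beta)(0)=t_k$. Since $\sum_\zeta\zeta^k=0$, we also have
\[
t_k(\lambda_1)=\sum_{c\in\lambda_1}(\partial^{k-1}\beta)(c).
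\]

Embed the discrete valuation ring $\cO_{\fq_1}$ locally in a complete one, $\Lambda$, with algebraically closed residue field. The reduction of $F$ has height one, so over $\Lambda$ there is an isomorphism $x=\eta(T)$ from the multiplicative formal group to $F$. It identifies $\lambda_1$ with the $p$th roots of unity, and $\partial$ with $\rho^{-1}(1+T)\,d/dT$, where $\rho=\eta'(0)$. Write
\[
\beta(\eta(T))=\int_{\ZZ_p}(1+T)^a\,d\nu(a)
\]
for a $\Lambda$-valued measure $\nu$ \cite[Chapter 12]{Washington}. The two formulas above give
\[
\rho^{k-1}\Bigl(t_k-\frac{t_k(\lambda_1)}{p}\Bigr)=\int_{\ZZ_p^\times}a^{k-1}\,d\nu(a).
\]
For $k\equiv j$, the right side is a power series over $\Lambda$ in $(1+p)^{k-1}-1$. If $t_k=0$, then $t_k(\lambda_1)=0$ by \eqref{eq:sum}. So the series has infinitely many zeros, and it vanishes by Weierstrass preparation.

Thus $\chi_{\lambda_1}^k\gamma_{\lambda_1}(t_k)=p\,t_k$ for every $k\equiv j$. If $t_k\ne0$, then applying $w_1$ and Lemma~\ref{vallemma}(2) gives $k=1$.
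\end{proof}

\subsection{The classification}
We are now in a position to finish the proof of our second main result.

\begin{proof}[Proof of Theorem~\ref{QuotThm}]
One direction is Proposition~\ref{exist}. For the other, let $I=(x_k\mid k\in S)$, where $x_k$ is a polynomial generator of degree $2k$, and let $R$ be as in the statement.

\emph{Step 1: $S$ contains no multiple of $p-1$.} If $(p-1)\mid k$, then every element of $J_p$ of degree $2k$ is rationally decomposable, so $x_k\notin J_p$. Now apply Theorem~\ref{MainThm}. It follows that we may take the generators of degree $2(p^i-1)$ to be the $v_i$, and so Lemma~\ref{points} applies to $R$.

\emph{Step 2: $I=I_S$.} Let $T$ be the set of $k$ for which $t_k=0$ in $\pi_*R\otimes\QQ$. Given $m$, the product of the $t_k$ with $k\le m$ and $k\notin T$ is nonzero, since $\pi_*R$ is a torsion-free domain. By Lemma~\ref{points}, it remains nonzero in some Lubin--Tate theory of height at least $n_0(p,m)$. By Theorem~\ref{LTThm}, its factors are algebraically independent there, and hence in $\pi_*R\otimes\QQ$. Therefore $I=I_T$. Passing to rational indecomposables shows that $T=S$.

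\emph{Step 3: if $k\in S$ and $k'$ is the prime-to-$p$ part of $k$, then $k'$ and $pk'+p-1$ lie in $S$.} For $i\in S$ the integer $i+1$ is not a power of $p$, so the Hurewicz image of $x_i$ is a polynomial generator of $\rH_*(\MU;\ZZ_{(p)})$. By the K\"unneth spectral sequence, $\rH_*(R;\ZZ_{(p)})$ is the quotient of this ring by the $x_i$, $i\in S$. It is thus a polynomial ring, with one generator in each degree $2i$ with $i\notin S$.

By Step 2 and Section~\ref{sec:newton}, $N_k$ vanishes in $\rH_*(R;\ZZ_{(p)})$. The ring $\rH_*(R;\FF_p)$ is reduced, so $N_{k'}$ vanishes in it. As $N_{k'}$ is a polynomial generator of $\rH_*(\MU;\FF_p)$, this forces $k'\in S$. By \eqref{eq:kochman},
\[
Q^{k'+1}N_{k'}=\pm k'N_{pk'+p-1},
\]
so $N_{pk'+p-1}$ also vanishes in $\rH_*(R;\FF_p)$. Its index is prime to $p$, and therefore lies in $S$.

\emph{Step 4: $S$ is an Adams set.} Suppose that $S$ meets the class of $j$ modulo $p-1$. By Step 1, $j\not\equiv0$. The integers produced in Step 3 stay in this class, so by iterating we see that $S$ contains infinitely many $k\equiv j$.

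If some $k\equiv j$ with $k\ge2$ were not in $S$, then Lemma~\ref{points} would give a Lubin--Tate theory under $R$ in which $t_k\ne0$. This contradicts Lemma~\ref{iwasawa}. Finally, if $j\equiv1$, then we now know that $p\in S$, and so $1\in S$ by Step 3. Hence $S$ contains the whole class.
\end{proof}

\end{document}
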